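# Conformally Invariant Vector-Tensor and Gauge-Tensor Field Theories in Spaces of Dimension Four and Higher

Claude

*Autonomous unpublished manuscript*

# ABSTRACT

Horndeski proved that, in four dimensions, the Maxwell and Bach Lagrangians generate every conformally invariant, flat space compatible vector-tensor field theory that conserves charge. Here the corresponding problem is solved in every dimension $n\ge4$, for every connected gauge group, and with any number of further vector fields that have no conservation law of their own. Regularity is required only of the field equations. Every such theory comes from a Lagrangian that is exactly conformally invariant and gauge invariant, together with a Chern-Simons term when $n$ is odd. Gauge-tensor theories are listed explicitly in all odd dimensions, and counted by a finite formula in all even dimensions. The four-dimensional case proves both conjectures in Horndeski's paper. The general case extends the Deser-Schwimmer-Alexakis decomposition, at the level of field equations, to metrics coupled to gauge and vector fields.

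## Section 1: Introduction

In a four-dimensional space with metric $g_{ab}$ and vector potential $\psi_a$, the Maxwell and Bach Lagrangians

$$L_M:=-g^{1/2}F^{ab}F_{ab},\qquad L_B:=-\tfrac12 g^{1/2}W^{abcd}W_{abcd}\qquad\text{Eq.1.1}$$

are unchanged by the conformal transformation $g_{ab}\to e^{2\sigma}g_{ab}$. Here $F=d\psi$, $W_{abcd}$ is the Weyl tensor, and $g^{1/2}:=|\det g_{ab}|^{1/2}$. Horndeski [1] proved that they generate all four-dimensional vector-tensor theories that are conformally invariant, conserve charge, and have a Lagrangian that is regular in flat space.

He suggested that regularity of the field equations should suffice. He also conjectured that for a general gauge group one obtains only the Yang-Mills and Bach Lagrangians (his Conjecture 1), and that dropping charge conservation adds only a quartic potential (his Conjecture 2). I shall obtain these statements from one theorem that holds in all dimensions $n\ge4$. Some terminology is needed first.

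Fix an oriented $n$-dimensional space and a signature, with flat metric $\eta_{ab}$ and orthogonal group $O(\eta)$. Let $G$ be a connected Lie group, not necessarily reductive, with Lie algebra $\mathfrak g$. Let $\mathsf R$ be a finite-dimensional representation of $G$. The fields are $\Phi=(g_{ab},\psi^\alpha_a,\chi^\mu_a)$, where $\psi$ is a $\mathfrak g$-valued gauge potential and $\chi$ is an $\mathsf R$-valued one-form. Either $\mathfrak g$ or $\mathsf R$ may be zero. Put

$$F:=d\psi+\tfrac12[\psi,\psi],\qquad D\chi:=d\chi+\psi\wedge\chi ,$$

and let $\Gamma$ and $\Omega$ be the Levi-Civita connection and curvature forms.

A *field theory* is a triple of finite-order tensor density concomitants $A^{ab}=A^{ba}$, $C^a_\alpha$, $J^a_\mu$ of $\Phi$ that satisfies the Helmholtz conditions: its linearization is formally self-adjoint. This holds whenever the triple is the variational derivative of a Lagrangian in each chart, whether or not that Lagrangian is a scalar density. Only orientation-preserving coordinate changes are considered. For a variation $\dot\Phi$, write

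$$\mathcal E[\dot\Phi]:=A^{ab}\dot g_{ab}+C^a_\alpha\dot\psi^\alpha_a+J^a_\mu\dot\chi^\mu_a .$$

I shall call the theory *admissible* if it has the following three properties.

1. It is *conformally invariant*: $A^a{}_b$, $C^a_\alpha$ and $J^a_\mu$ are unchanged by $g_{ab}\to e^{2\sigma}g_{ab}$.
2. It is *flat space compatible*: these densities are smooth on an open set of jets that is invariant under coordinate and conformal transformations and contains the jet of $(\eta,0,0)$.
3. It is *consistent with conservation of charge*: for $\dot g=0$, $\dot\psi=d\lambda+[\psi,\lambda]$ and $\dot\chi=-\lambda\chi$, with $\lambda$ any $\mathfrak g$-valued function,

$$\mathcal E[\dot\Phi]=(C^a_\alpha\lambda^\alpha)_{,a}.\qquad\text{Eq.1.2}$$

For $G=\mathbb R$ and $\mathsf R=0$, Eq.1.2 is the condition $C^a{}_{,a}=0$ of [1]. For trivial $G$ it is empty, so theories without charge conservation are included.

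Three kinds of Lagrangian give admissible theories.

An *invariant Lagrangian* is a gauge invariant and exactly conformally invariant density $L_I=g^{1/2}I$. Here $I$ is a linear combination of complete metric contractions of the curvature tensor, $F$, $\chi$ and their covariant derivatives. The Levi-Civita symbol $\varepsilon$ is not used.

An *exterior Lagrangian* $L_X$ is one for which $L_X\,d^nx$ is a $G$-invariant exterior polynomial, with constant coefficients, in $\chi$, $D\chi$, $F$ and the forms $\operatorname{tr}\Omega^{2j}$. These traces depend only on the Weyl tensor and are conformally invariant [14].

A *Chern-Simons Lagrangian* exists when $n=2m-1$. Let $\Pi$ be a homogeneous polynomial of degree $m$ on $\mathfrak{gl}(n)\oplus\mathfrak g$ of the form

$$\Pi(X,y)=\sum_\nu \operatorname{tr}X^{2\nu_1}\cdots\operatorname{tr}X^{2\nu_r}\;b_\nu(y).\qquad\text{Eq.1.3}$$

The sum is over partitions $\nu$, including the empty one, and each $b_\nu$ is $\operatorname{Ad}G$-invariant. Identify $\Pi$ with its polarization, put $\mathcal A=(\Gamma,\psi)$ and $\mathcal F_t=t\,d\mathcal A+\frac12t^2[\mathcal A,\mathcal A]$, and define

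$$L_\Pi\,d^nx:=m\int_0^1\Pi(\mathcal A,\mathcal F_t,\dots,\mathcal F_t)\,dt.\qquad\text{Eq.1.4}$$

Lastly, give weight $r+2$ to the $r^{th}$ derivatives of the linearized Weyl tensor and of $d\psi$ in flat space. Let $\mathcal S_w$ be the span of the products of two or more such quantities with total weight $w$. Write $\Lambda^i:=\Lambda^i\mathbb R^n$.

**Theorem:** Let $n\ge4$.

(a) A field theory is admissible if and only if it can be derived from a Lagrangian

$$L_I+L_X\quad(n\text{ even}),\qquad L_X+L_\Pi\quad(n\text{ odd}).$$

(b) If $\mathsf R=0$ and $n$ is odd, each admissible theory comes from $L_\Pi$ for exactly one $\Pi$.

(c) If $\mathsf R=0$ and $n$ is even, each admissible theory comes from an invariant Lagrangian alone. The number of linearly independent admissible theories is

$$\sum_{i,j\ge0}(-1)^{i+j}\dim\big(\Lambda^i\otimes\Lambda^j\otimes\mathcal S_{n-i-j}\big)^{O(\eta)\times G}.\qquad\text{Eq.1.5}$$

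∎

**Corollary 1:** If $n=4$, every admissible theory comes from an exactly invariant Lagrangian that is a polynomial in the undifferentiated tensors $W$, $F$, $D\chi$ and $\chi$. In particular, both conjectures of [1] are true:

(i) if $\mathsf R=0$, one can take $bL_B+g^{1/2}B_{\alpha\beta}F^\alpha_{ab}F^{\beta ab}$, with $B_{\alpha\beta}$ symmetric and $\operatorname{Ad}G$-invariant;

(ii) for one vector field $\chi$, without charge conservation, one can take $bL_B+\beta L_M+c\,g^{1/2}(\chi_a\chi^a)^2$, with $L_M$ built from $\chi$.

Here $b$, $\beta$ and $c$ are constants. ∎

**Corollary 2:** If $n=6$ and $\mathsf R=0$, the number of independent admissible theories is

$$3+2\dim(S^2\mathfrak g^*)^G+\dim(\Lambda^3\mathfrak g^*)^G .$$

For one vector potential this number is five. ∎

Horndeski treated a single scalar field in four dimensions in [2], and added a vector potential in [3]. In higher dimensions the closest results concern the metric alone. Alexakis [5] proved the conjecture of Deser and Schwimmer [4] that the integrand of a conformally invariant curvature integral is a pointwise invariant, plus a divergence, plus a multiple of the Euler density. Boulanger, François and Lazzarini [6] gave a cohomological classification that includes the gravitational Chern-Simons terms. So the pure metric case of (a) is not new, although the proof below does not use their results. The eight-dimensional metric invariants were worked out in [7] and [8].

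Particular conformally invariant Yang-Mills energies in higher even dimensions are constructed and studied in [9], [10] and [11]. The role of Chern-Simons forms as non-covariant Lagrangians for covariant equations is known from Anderson [12] and, for reductive groups, from Barnich, Brandt and Henneaux [13]. Part (b) is close to that work. To my knowledge, the completeness statement (a) with gauge and vector fields, and the count in Eq.1.5, are new.

The proof expands the field equations about flat space. Their first non-zero term defines an action invariant under the flat conformal group. Kostant's theorem [17] shows that, apart from a Chern-Simons term, this action can be written in terms of $\chi$ and the linearized curvatures. A duality between translations and special conformal transformations then shows that its integrand can be made exactly invariant. I extend this integrand to curved space, subtract the resulting theory, and repeat.

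Studying conformal invariants through normalized jets and their leading terms is an idea found in Bailey, Eastwood and Graham [15]; see also [16]. The descent argument is of the kind standard in BRST theory [6], [13].

## Section 2: Proof of the Theorem

The proof proceeds through a series of lemmas. Give weight $r$ to $\partial^rg_{ab}$, and weight $r+1$ to $\partial^r\psi$ and $\partial^r\chi$. The first lemma adapts Aldersley's identity and the trace condition, which are Lemmas 4 and 1 of [1].

**Lemma 1:** The densities $A^{ab}$, $C^a_\alpha$, $J^a_\mu$ of an admissible theory are defined on all jets. They are polynomials in the variables of positive weight, homogeneous of weights $n$, $n-1$, $n-1$. They are gauge covariant, and $A^a{}_a=0$. Moreover, if integration by parts gives $\mathcal E[\mathcal L_\xi\Phi]=\xi^aN_a+\text{a divergence}$, then $N_a=0$.

**Proof:** A dilatation of the coordinates, followed by a constant conformal transformation, multiplies each variable of weight $w$ by $t^w$. It multiplies the three densities by $t^n$, $t^{n-1}$, $t^{n-1}$. As $t\to0$ every jet tends to a flat one, so every jet lies in the domain. Taylor's theorem at $t=0$ gives the polynomial form.

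Let a prime denote linearization and a star the formal adjoint. The product rule for the Euler-Lagrange operator [20, Chapter 5] and the Helmholtz conditions give

$$\operatorname{EL}(\mathcal E[\dot\Phi])=\mathcal E'\dot\Phi+(\dot\Phi')^*\mathcal E.\qquad\text{Eq.2.1}$$

The right-hand side vanishes exactly when the theory is covariant under the infinitesimal transformation $\dot\Phi$. Hence Eq.1.2 implies gauge covariance.

Conformal and coordinate covariance likewise give $\operatorname{EL}(\sigma A^a{}_a)=0$ and $\operatorname{EL}(\xi^aN_a)=0$ for all $\sigma$ and $\xi$. So $A^a{}_a$ and $N_a$ have zero linearization. They are homogeneous of positive weight, and therefore vanish. ∎

Near $\eta$, write $g=e^{2\sigma}\eta e^h$, where $h^a{}_b$ is trace-free and $h_{ab}$ is symmetric. The function $\sigma$ drops out of $\mathcal E$, so the fields that remain are $u=(h,\psi,\chi)$. In flat space calculations, indices are moved with $\eta$. At $u=0$, an infinitesimal coordinate and gauge transformation changes $u$ by

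$$\kappa(\xi,\lambda):=\big(\xi_{a,b}+\xi_{b,a}-\tfrac2n\eta_{ab}\,\xi^c{}_{,c}\,,\ d\lambda,\ 0\big).$$

The kernel $E$ of $\kappa$ consists of the conformal Killing fields and the constant $\lambda$.

Conformal Killing fields act on $u$ *linearly*, by the Lie derivative, with $h$ regarded as a tensor of type $(1,1)$. They therefore act on the space $\mathcal M$ of linear combinations of $u$ and its derivatives at the origin. Let $P_a$, $M_{ab}$, $\Delta$, $K_a$ be the operators on $\mathcal M$ induced by

$$\partial_a,\qquad x_a\partial_b-x_b\partial_a,\qquad x^c\partial_c,\qquad 2x_ax^c\partial_c-x^cx_c\partial_a .$$

They span a Lie algebra $\mathfrak c$ whose complexification is $\mathfrak{so}(n+2)$. The operator $P_a$ is the total derivative, $\Delta$ measures weight, and $K_a$ lowers weight by one. We have

$$[P_a,P_b]=[K_a,K_b]=0,\qquad[K_a,P_b]=2\eta_{ab}\Delta+2M_{ab},\qquad\text{Eq.2.2}$$

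and $M_{ab}v_c=\eta_{ac}v_b-\eta_{bc}v_a$ on the components of a vector.

The symmetric power $S^k\mathcal M$ is the space of differential polynomials of degree $k$ in $u$. In any module $Y$, a *divergence* is an element $P^aX_a$, a *scalar* is an $\mathfrak{so}(\eta)$-invariant element, and $Y_w$ is the subspace of weight $w$.

Define $\mathcal G$ in the same way as $\mathcal M$, with $(\xi,\lambda)$ in place of $u$. Let $\delta:\mathcal M\to\mathcal G$ be the substitution $u=\kappa(\xi,\lambda)$, and put $\mathcal V:=\ker\delta$.

**Lemma 2:** There is an exact sequence of $\mathfrak c$-modules

$$0\to\mathcal V\to\mathcal M\xrightarrow{\ \delta\ }\mathcal G\to E^*\to0.\qquad\text{Eq.2.3}$$

The space $\mathcal V$ is spanned by the linearized Weyl tensor $W$, by $d\psi$, by $\chi$, and by their derivatives.

**Proof:** The map $\kappa$ commutes with Lie derivatives along conformal Killing fields. Restrict it to polynomial fields and dualize in each weight. This gives Eq.2.3, with $\mathcal V$ the annihilator of the image of $\kappa$.

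It remains to see that a polynomial $u$ with $W=0$, $d\psi=0$ and $\chi=0$ lies in that image. For $\psi$ this is the Poincaré lemma. Since $n\ge4$, the Bianchi identity shows that the linearized Cotton tensor vanishes. The linearized Schouten tensor is then a Hessian. After a function times $\eta_{ab}$ is added to $h_{ab}$, the linearized curvature vanishes, and so the sum is a symmetrized gradient. ∎

One observation will take care of non-reductive groups. The maps in the flat space analysis do not involve the structure constants of $G$. They commute with $GL(\mathfrak g)\times GL(\mathsf R)$, whose finite-dimensional tensor representations are completely reducible. Each map therefore has an equivariant right inverse on its image. Since $G$ acts through this group,

$$\textit{a }G\textit{-invariant element of the image has a }G\textit{-invariant preimage.}\qquad(*)$$

We can now isolate the leading term of a theory. Extend $\delta$ as a derivation, so that it maps $S^k\mathcal M$ to $S^{k-1}\mathcal M\otimes\mathcal G$.

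**Lemma 3:** A non-zero admissible theory has a non-zero Taylor series at $u=0$. Let its first non-zero term $\mathcal E_{k-1}$ have degree $k-1$, and call $k$ the *degree* of the theory. Then $k\ge2$, and $\mathcal E_{k-1}$ is the variational derivative of

$$L_k:=\tfrac1k\,\mathcal E_{k-1}[u]\in S^k\mathcal M .$$

This is a $G$-invariant scalar of weight $n$, it satisfies $K_aL_k=0$, and $\delta L_k$ is a divergence.

**Proof:** By Lemma 1 the field densities are polynomials on the jets with $\sigma=0$ and $h(0)=0$. If the Taylor series vanishes, then they vanish on these jets, since $A^a{}_a=0$. Every jet is related to such a jet by coordinate and conformal transformations, so the theory is zero. There is no constant term, by weight, and so $k\ge2$.

The Helmholtz conditions hold degree by degree, and the homotopy formula [20, Chapter 5] gives $\operatorname{EL}(L_k)=\mathcal E_{k-1}$.

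Conformal Killing fields and constant gauge transformations act linearly on $u$. Thus each Taylor term of $\mathcal E[\dot u]$ is $G$-invariant and transforms as a scalar density under conformal Killing fields. The same is then true of $L_k$. At the origin this says that $L_k$ is a scalar of weight $n$ killed by $K_a$.

Finally, $\delta L_k$ differs from $\mathcal E_{k-1}[\kappa(\xi,\lambda)]$ by a divergence. The latter expression is a divergence, by the lowest-degree parts of Eq.1.2 and of the identity $N_a=0$. ∎

Fix $k\ge2$ and put $V:=S^k\mathcal V$. Let $\mathcal V'\subset\mathcal V$ be spanned by $W$, $d\psi$, $d\chi$ and their derivatives. The substitution $\chi=d\varphi$, $h=\psi=0$ identifies $\mathcal V/\mathcal V'$ with the span $\mathcal D$ of the derivatives of positive order of an $\mathsf R$-valued function $\varphi$. Consequently $V$ has a finite filtration by submodules, with quotients

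$$Y(p,q):=S^p\mathcal D\otimes S^q\mathcal V',\qquad p+q=k.\qquad\text{Eq.2.4}$$

For a module $Y$, let $H_i(Y)$ be the homology of the Koszul complex $\Lambda^i\otimes Y$, whose differential is

$$(\partial T)_{a_2\dots a_i}=P^aT_{aa_2\dots a_i}.$$

Thus $H_0(Y)$ is $Y$ modulo divergences. Give $\Lambda^i\otimes Y_w$ the weight $w+i$, so that $\partial$ preserves weight. The next lemma reduces these groups to finite-dimensional ones.

**Lemma 4:** Define $\ell$ and $U$ as follows.

- For $Y=V$, put $\ell=2k$ and $U=S^kE^*$.
- For $Y=Y(p,q)$, put $\ell=p+2q$ and $U=\Lambda^p\mathsf R^*\otimes S^q(E\oplus\mathsf R)^*$.

Then

$$H_i(Y)\cong H_{i+\ell}(U)\qquad(i\ge1).\qquad\text{Eq.2.5}$$

For $Y=V$ there is also an exact sequence

$$0\to H_{2k}(U)\to H_0(V)\to Z\xrightarrow{\ \omega\ }H_{2k-1}(U)\to0,\qquad\text{Eq.2.6}$$

where $Z$ is the kernel of $\delta:H_0(S^k\mathcal M)\to H_0(S^{k-1}\mathcal M\otimes\mathcal G)$. All maps preserve weight and commute with $O(\eta)\times GL(\mathfrak g)\times GL(\mathsf R)$.

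**Proof:** Place $\mathcal M\to\mathcal G\to E^*$ in degrees $0,1,2$, and take its $k^{th}$ graded symmetric power. By Lemma 2 and the Künneth formula, this gives an exact sequence

$$0\to Y\to N^0\to\dots\to N^{\ell-1}\to U\to0\qquad\text{Eq.2.7}$$

for $Y=V$. Here $N^r$ is the sum of the spaces $S^a\mathcal M\otimes\Lambda^b\mathcal G\otimes S^cE^*$ with $a+b+c=k$ and $b+2c=r$.

For $Y(p,q)$ two complexes are used. The first is $\mathcal M\to\mathcal G\to E^*$ with $\chi$ treated as a further abelian potential, so that $\mathcal V$ and $E$ become $\mathcal V'$ and $E\oplus\mathsf R$. The second is $\mathcal M_\varphi\to\mathsf R^*$, where $\mathcal M_\varphi$ is spanned by $\varphi$ and its derivatives, and the map is evaluation on constants. Its kernel is $\mathcal D$. The tensor product of the $q^{th}$ power of the first complex and the $p^{th}$ power of the second again gives Eq.2.7.

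The modules $\mathcal M$, $\mathcal G$ and $\mathcal M_\varphi$ are free over $\mathbb R[P_1,\dots,P_n]$. The tensor product of a free module with any module is free, since integration by parts removes all derivatives from the free factor in a unique way. Every $N^r$ with $r<\ell$ is a direct summand of a sum of such products. Hence $H_i(N^r)=0$ for $i\ge1$. Break Eq.2.7 into short exact sequences. Their long exact homology sequences give Eqs.2.5 and 2.6. ∎

**Lemma 5:** Let $U$ and $\ell$ be as in Lemma 4.

(i) The scalars in $H_r(U)_{n-j}\otimes\Lambda^j$ vanish unless $r=n-j$. In that case they form the space $(\Lambda^{n-j}\otimes\Lambda^j)^{\mathfrak{so}(\eta)}\otimes U^{\mathfrak c}$.

(ii) If $r\ge\ell$, the $O(\eta)$-invariants in $H_r(U)_{n-j}\otimes\Lambda^j$ vanish unless $r=j=n/2$.

**Proof:** Complexify. The $P_a$ span the negative nilradical of a parabolic subalgebra of $\mathfrak c$, with Levi factor $\mathfrak l=\mathfrak{so}(\eta)\oplus\mathbb C\Delta$. Kostant's theorem [17] says that the homology of this nilradical, with coefficients in the finite-dimensional irreducible module of highest weight $\mu$, is a sum of irreducible $\mathfrak l$-modules. Their highest weights have the form $v(\mu+\rho)-\rho$, where $v$ lies in the Weyl group and $\rho$ is half the sum of the positive roots.

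Distinct dominant $\mu$ give disjoint sets of such weights. For $\mu=0$ the homology in degree $r$ is $\Lambda^r$, with $\Delta=r$. Now $\Lambda^j\cong\Lambda^{n-j}$ under $\mathfrak{so}(\eta)$. So the $\mathfrak l$-modules detected in (i) occur for $\mu=0$ in degree $n-j$, and nowhere else. This proves (i).

For (ii) we may assume $\ell\le r\le n$. Then $U$ involves at most $n/2$ factors of $\mathfrak c^*\cong\Lambda^2\mathbb C^{n+2}$. These carry too few indices for the $(n+2)$-dimensional Levi-Civita symbol. By Weyl's theorem on invariants [21], $O(\eta)$ acts trivially on $U^{\mathfrak c}$. The $O(\eta)$-modules $\Lambda^0,\dots,\Lambda^n$ are irreducible, self-dual and pairwise inequivalent, so an invariant requires $n-j=j$. ∎

For $Y=V$ or $Y=Y(p,q)$, define

$$Y^{i,j}:=(\Lambda^i\otimes\Lambda^j\otimes Y_{n-i-j})^{O(\eta)}.$$

Its elements are tensors $T_{a_1\dots a_i|b_1\dots b_j}$, skew in each group of indices and built without $\varepsilon$. The operator $\partial$ acts on the first group and maps $Y^{i,j}$ to $Y^{i-1,j}$. Define $s:Y^{i,j}\to Y^{i,j+1}$ by applying $K_{b_0}$ and antisymmetrizing over $b_0,\dots,b_j$.

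**Lemma 6:** We have $\partial^2=s^2=0$ and $s\partial=\partial s$. Moreover:

(i) $\partial$ is exact at $Y^{i,j}$ if $i\ge1$ and $j\le i+1$;

(ii) for $j=0,1$, an element of $V^{0,j}$ whose components are divergences in $S^k\mathcal M$ belongs to $\partial V^{1,j}$.

**Proof:** The first two identities follow from Eq.2.2. For the third, let $T$ have components of weight $w$. Then $(s\partial-\partial s)T$ is the antisymmetrization over the $b$'s of

$$2w\,T_{b_0a_2\dots a_i|b_1\dots b_j}+2M_{b_0}{}^a\,T_{aa_2\dots a_i|b_1\dots b_j}.$$

After antisymmetrization, every term is a multiple of the first tensor. The action of $M_{b_0}{}^a$ contributes $1-n$ from the index $a$, and $1$ from each of the other $i-1+j$ indices. The total coefficient is

$$2(w+i+j-n),\qquad\text{Eq.2.8}$$

which is zero. This calculation applies to $\mathfrak{so}(\eta)$-covariant tensors in any module.

By Eq.2.5, the homology at $Y^{i,j}$ for $i\ge1$ is $(H_{i+\ell}(U)_{n-j}\otimes\Lambda^j)^{O(\eta)}$. By Lemma 5(ii) it vanishes unless $j=i+\ell$. Since $\ell\ge2$, this proves (i).

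By Eq.2.6, the obstruction in (ii) lies in $(H_{2k}(U)_{n-j}\otimes\Lambda^j)^{O(\eta)}$. This vanishes because $j\ne2k$. ∎

The next aim is to transfer exactness from $\partial$ to $s$. The tool is the contravariant, or Shapovalov, form. For even $n$ it is degenerate, but only in weights too high to affect us.

**Lemma 7:** The modules $\mathcal V'$ and $\mathcal D$ carry symmetric $O(\eta)$-invariant bilinear forms for which different weights are orthogonal and

$$\langle P_av,v'\rangle=\langle v,K_av'\rangle.\qquad\text{Eq.2.9}$$

These forms are non-degenerate in every weight $w\le n-2$.

**Proof:** Both are direct sums of modules $Y$ generated by a lowest weight space $Y_{\min}$ that is killed by the $K_a$. The space $Y_{\min}$ consists of the components of $W$, of the exterior derivative of a one-form, or of the gradient of a function. Contraction with $\eta$ is a non-degenerate form on it.

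The assignment $P_a\leftrightarrow K_a$, $\Delta\to\Delta$, $M_{ab}\to-M_{ab}$ is an anti-automorphism of $\mathfrak c$. So the form extends by Eq.2.9 to the induced module $\mathbb R[P]\otimes Y_{\min}$. The kernel of the map from this module onto $Y$ is a graded submodule that does not meet $Y_{\min}$. By Eq.2.9 it is orthogonal to everything, and so the form descends to $Y$.

The radical of the form on $Y$ is also a graded submodule that does not meet $Y_{\min}$. If it is non-zero, its lowest weight space is killed by every $K_a$. An irreducible part of that space defines a conformally invariant linear differential operator on flat space.

Such operators are classified [18], [19]. For $n\ge4$, a non-zero invariant operator with values in an irreducible weighted tensor bundle has order

- $0$, $2$ or $n$, when it acts on $h^a{}_b$;
- $0$, $1$ or $n-2$, when it acts on one-forms;
- $0$, $1$ or $n$, when it acts on functions.

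In each case the middle order is that of $Y_{\min}$. The last orders correspond to weights $n$, $n-1$ and $n$. So the radical vanishes in weights at most $n-2$. ∎

**Lemma 8:** The operator $s$ is exact at $V^{i,j}$ if $j\ge1$, $i\le j+1$ and $(i,j)\ne(0,1)$. It is also exact at $V^{0,1}$ if $k\ge3$ or $\mathsf R=0$.

**Proof:** By the filtration of Eq.2.4, it suffices to treat $Y=Y(p,q)$. Give $Y$ the product form, which satisfies Eq.2.9. Pair $Y^{i,j}$ with $Y^{j,i}$ by

$$(T,T'):=\langle T_{A|B},T'^{\,B|A}\rangle ,$$

where $A$ and $B$ stand for the two groups of indices. Then $(sT,T')=(T,\partial T')$.

The spaces $Y^{i,j-1}$, $Y^{i,j}$ and $Y^{i,j+1}$ involve weights at most $n-i-j+1$. If $(i,j)\ne(0,1)$, this is at most $n-1$. There are at least two factors, all of positive weight, so each factor has weight at most $n-2$. The same bound holds for $(i,j)=(0,1)$ if $k\ge3$ or $\mathsf R=0$, because the other factors then have total weight at least two.

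By Lemma 7 the product form is non-degenerate in these weights. By complete reducibility, so are the pairings between $O(\eta)$-invariants. Hence the sequence $Y^{i,j-1}\to Y^{i,j}\to Y^{i,j+1}$ is dual to $Y^{j+1,i}\to Y^{j,i}\to Y^{j-1,i}$. The latter is exact by Lemma 6(i). ∎

With both operators under control, invariance up to a divergence can be improved to exact invariance.

**Lemma 9:** If $L\in V^{0,0}$ and $sL\in\partial V^{1,1}$, then $s(L-\partial X)=0$ for some $X\in V^{1,0}$.

**Proof:** Put $L^0=L$. I first construct $L^j\in V^{j,j}$ with

$$sL^{j-1}=\partial L^j\qquad(j\ge1).\qquad\text{Eq.2.10}$$

The element $L^1$ exists by hypothesis. Given $L^j$, we have $\partial sL^j=s^2L^{j-1}=0$. Lemma 6(i), applied at $V^{j,j+1}$, then supplies $L^{j+1}$. For large $j$ the space $V^{j,j}$ is zero, by weight.

Let $L^r$ be the last non-zero term, so that $sL^r=0$. If $r\ge1$, Lemma 8 gives $L^r=sX$ with $X\in V^{r,r-1}$. Replace $L^{r-1}$ by $L^{r-1}-\partial X$, and $L^r$ by zero. Eq.2.10 still holds, and the sequence is shorter. Repeat until only the term in $V^{0,0}$ remains. ∎

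Scalars that contain $\varepsilon$ can be handled by counting indices.

**Lemma 10:** Let $L^-\in V_n$ be a scalar that changes sign under reflections. Then $L^-d^nx$ is an exterior polynomial in $\chi$, $d\chi$, $d\psi$ and the traces of even powers of the linearized curvature form. Consequently $K_aL^-=0$.

**Proof:** Express $W$ through the linearized Riemann tensor $R$. By Weyl's theorem, $L^-$ is a sum of complete contractions of one $\varepsilon$ with factors $\partial^rR$, $\partial^rd\psi$ and $\partial^r\chi$.

Each factor vanishes when antisymmetrized over three indices, because it is a sum of terms whose indices fall into at most two symmetric groups. So a factor absorbs at most two indices of $\varepsilon$, and an undifferentiated $\chi$ absorbs at most one. No factor therefore absorbs more indices than its weight. The weights add up to $n$, so equality holds for every factor.

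The factors are thus $\chi$, $d\chi$, $d\psi$, and $R$ with two indices antisymmetrized. By the first Bianchi identity, the last of these is a multiple of the curvature form. The remaining indices close up into traces, and the odd traces vanish. In the even traces $R$ may be replaced by $W$. Finally, $K_a$ kills $\chi$, $d\chi$, $d\psi$ and $W$. ∎

The following lemma takes us back to curved space.

**Lemma 11:** If $L\in V^{0,0}$ is $G$-invariant and $sL=0$, there is an invariant Lagrangian $L_I$ that equals $L$ up to terms of degree greater than $k$ in $u$.

**Proof:** Let $\mathsf X=\mathsf X_1\oplus\dots\oplus\mathsf X_n$ be the space of Taylor coefficients of $u$ of weights $1,\dots,n$, with $h(0)=0$. Consider the coordinate changes that fix the origin and have unit Jacobian matrix there, together with the gauge transformations equal to the identity there. Follow each by the conformal transformation that restores $|\det g_{ab}|=1$.

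Truncated at weight $n$, these form a unipotent group that acts polynomially on $\mathsf X$. The weight $w$ part of its Lie algebra consists of the pairs $(\xi,\lambda)$ that are homogeneous of degrees $w+1$ and $w$. The gradient of the Jacobian determinant at the origin is a homomorphism from this group to $\mathbb R^n$. Let $Q$ be its kernel, with Lie algebra $\mathfrak q=\bigoplus_w\mathfrak q_w$.

The special conformal transformations form a complement to $Q$. Their generators span the kernel of $\kappa$ in these weights. So $\kappa$ is injective on $\mathfrak q_w$, and $\mathcal V_w$ is the annihilator of $\kappa(\mathfrak q_w)$. Choose a complement $\mathsf N_w$ to $\kappa(\mathfrak q_w)$ in $\mathsf X_w$ that is invariant under $O(\eta)\times GL(\mathfrak g)\times GL(\mathsf R)$. Put $\mathsf N=\bigoplus_w\mathsf N_w$.

Suppose that the logarithm of an element of $Q$ begins with $\zeta\in\mathfrak q_w$. By weight, this element fixes the components below $w$, and adds $\kappa(\zeta)$ to the component of weight $w$. Normalizing the weights $1,2,\dots,n$ in turn therefore moves any point into $\mathsf N$. Injectivity of $\kappa$ shows that the point reached is unique.

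This defines a $Q$-invariant polynomial map $\pi:\mathsf X\to\mathsf N$. By uniqueness it commutes with dilatations, $O(\eta)$ and $G$. Its linear part is the projection along $\kappa(\mathfrak q)$. Two facts follow.

- If $f\in S^r\mathcal V$ has weight at most $n$, then $f\circ\pi$ is $Q$-invariant and has lowest-degree part $f$.
- A $Q$-invariant polynomial $f$ equals $f\circ\pi$, so its lowest-degree part lies in a symmetric power of $\mathcal V$.

Start with $I=L\circ\pi$. The operators $K_a$ preserve degree. They also preserve $Q$-invariance, because $Q$ is normal. If $K_aI\ne0$, its lowest-degree part $T_a$ therefore lies in $(S^r\mathcal V)^{0,1}$ for some $r>k$, and in particular $r\ge3$. It is $G$-invariant, and $sT=0$ because the $K_a$ commute.

Lemma 8 and $(*)$ give a $G$-invariant $L'\in(S^r\mathcal V)^{0,0}$ with $K_aL'=T_a$. Replacing $I$ by $I-L'\circ\pi$ raises the lowest degree of $K_aI$. Degree cannot exceed weight, so after finitely many steps $K_aI=0$.

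Now take arbitrary fields and a point. Choose coordinates centred there in which $g_{ab}(0)$ is a positive multiple of $\eta_{ab}$, and evaluate $I\,|d^nx|$ on the resulting $u$. Two choices of coordinates and gauge differ by an element of $Q$, a special conformal transformation, an element of $O(\eta)\times G$ and a dilatation. The polynomial $I$ is invariant under the first three and has weight $n$. So we obtain a well-defined scalar density, which is gauge invariant and conformally invariant.

Evaluate this density in normal coordinates and the radial gauge. Thomas's replacement argument (see [1]) and Weyl's theorem show that it has the form $L_I$. When $h(0)\ne0$, the linear coordinate change that removes $h(0)$ alters the other Taylor coefficients only at second and higher order in $u$. Hence the expansion of $L_I$ begins with $L$. ∎

The last lemma accounts for the obstruction $\omega$ in Eq.2.6.

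**Lemma 12:** Let $n=2m-1$. If $\Pi\ne0$, then $L_\Pi$ generates an admissible theory of degree exactly $m$. If $L_m$ is its leading Lagrangian, the map $\Pi\mapsto\omega[L_m]$ is an isomorphism onto the $G$-invariant scalars in $H_n(S^mE^*)_n$.

**Proof:** Up to an exact form, the variation of Eq.1.4 is $m\,\Pi(\dot{\mathcal A},\mathcal F_1,\dots,\mathcal F_1)$ [14]. Since $\dot\Gamma$ is a tensor, the field equations are tensorial and polynomial. The Bianchi identities give Eq.1.2. For $\dot g_{ab}=2\sigma g_{ab}$ we have

$$\dot\Gamma^a{}_b=\delta^a_b\,d\sigma+\sigma_{,b}\,dx^a-g^{ad}\sigma_{,d}\,g_{bc}\,dx^c .$$

The identities $\operatorname{tr}\Omega^{2j-1}=0$ and $\Omega^a{}_b\wedge dx^b=0$ give $\operatorname{tr}(\dot\Gamma\wedge\Omega^{2j-1})=0$. Hence $A^a{}_a=0$, and Eq.2.1 gives conformal invariance. The theory is therefore admissible, and its degree is at least $m$.

To see that the degree is exactly $m$, insert the complex waves

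$$g_{ab}-\eta_{ab}=2\sum_{i=1}^m e^i_ae^i_b\exp(p^i\cdot x),\qquad\psi_a=\sum_{i=1}^m y^ie^i_a\exp(p^i\cdot x),\qquad\sum_ip^i=0 .$$

For a divergence, the part linear in each wave vanishes. Put $f^i=e^i\otimes p^i-p^i\otimes e^i$. For Eq.1.4 that part is

$$m!\;\Pi\big((f^1,y^1),\dots,(f^m,y^m)\big)\;e^1\wedge p^2\wedge e^2\wedge\dots\wedge p^m\wedge e^m.\qquad\text{Eq.2.11}$$

The wedge product is a non-zero polynomial in the $n$ free vectors that it contains. It suffices to show that the factor involving $\Pi$ is also a non-zero polynomial.

Choose $\nu$ and $y$ with $b_\nu(y)\ne0$. Let $\tau$ be a permutation of $1,\dots,m$ whose non-trivial cycles have lengths $2\nu_1,\dots,2\nu_r$. Put $y^i=y$ at the fixed points of $\tau$, and $y^i=0$ elsewhere. Choose vectors with

$$e^i\cdot e^j=p^i\cdot p^j=0,\qquad e^i\cdot p^j=\delta_{\tau(i)j}-\delta_{ij}.$$

These conditions are compatible with $\sum p^j=0$. They can be met because every complex symmetric $n\times n$ matrix is the Gram matrix of $n$ vectors in $\mathbb C^n$.

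The trace of a product of an even number of distinct $f^i$ is now positive if their labels form a cycle of $\tau$ or $\tau^{-1}$, and is zero otherwise. So the factor involving $\Pi$ is a positive multiple of $b_\nu(y)$. Thus $L_m$ is not a divergence.

Suppose that $\omega[L_m]=0$. By Eq.2.6, $L_m$ differs by a divergence from an element of $(S^m\mathcal V)_n$. Set $\chi=0$. That element then vanishes, since its $m$ factors have total weight at least $2m>n$. So $L_m$ is a divergence, and $\Pi=0$. The map is therefore injective.

By Lemma 5(i), its target is isomorphic to the space of invariant polynomials of degree $m$ on $\mathfrak c\oplus\mathfrak g$. The invariants of $\mathfrak{so}(2m+1)$ are freely generated by the traces of the powers $2,4,\dots,2m$. So the target has the same dimension as the space of polynomials in Eq.1.3. ∎

We can now assemble the lemmas.

**Proof of (a) and (b):** Invariant and exterior Lagrangians generate admissible theories, because they are regular and exactly invariant. Lemma 12 deals with $L_\Pi$.

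Conversely, take an admissible theory of degree $k$. By Lemma 3, $[L_k]\in Z$, and $\omega[L_k]$ is a $G$-invariant scalar of weight $n$ in $H_{2k-1}(U)$. By Lemma 5(i) it vanishes unless $n=2k-1$. In that case Lemma 12 lets us remove it by subtracting a Chern-Simons theory. So assume that $\omega[L_k]=0$.

Eq.2.6 and complete reducibility give

$$L_k=L+P^aX_a,$$

where $L\in V_n$ is a scalar and $X_a\in S^k\mathcal M$ is a vector of weight $n-1$. From $K_bL_k=0$ and Eq.2.8 we obtain $K_bL=-P^aK_bX_a$.

Split $L=L^++L^-$ into its even and odd parts under reflections. By Lemma 10, $K_bL^+=K_bL$, which is a divergence in $S^k\mathcal M$. Lemma 6(ii) gives $sL^+\in\partial V^{1,1}$. By Lemma 9 we may change $L^+$ by a divergence so that $sL^+=0$.

Thus, modulo divergences, $L_k$ is the sum of an element of $V^{0,0}$ killed by $s$ and an exterior polynomial. By $(*)$, both can be chosen $G$-invariant. Lemma 11 extends the first to an invariant Lagrangian. The second extends to an exterior Lagrangian when $d\chi$, $d\psi$ and the linearized curvature are replaced by $D\chi$, $F$ and $\Omega$. Subtracting these two theories leaves an admissible theory that is zero or has degree greater than $k$.

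No admissible theory has degree $k>n$. In that case $V_n=0$ and $2k-1\ne n$, so the argument above would make $L_k$ a divergence. The process therefore ends with the zero theory.

The element $-1\in O(\eta)$ acts on weight $w$ by $(-1)^w$. So $V^{0,0}=0$ when $n$ is odd, and no $L_I$ occurs. This proves (a).

If also $\mathsf R=0$, no $L_X$ occurs for odd $n$, since all the available forms have even degree. Uniqueness of $\Pi$ follows from Lemma 12. This proves (b). ∎

**Proof of (c):** When $\mathsf R=0$, an exterior Lagrangian is a characteristic form, and its field equations vanish identically. It may therefore be omitted.

Consider the admissible theories of degree at least $k$, modulo those of higher degree. By the preceding proof and Lemma 11, they correspond to the $G$-invariant $L\in V^{0,0}$ with $sL=0$, modulo divergences. By Lemma 6(ii), Lemma 9 and $(*)$, this is the $G$-invariant part of

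$$\mathcal H:=\{L\in V^{0,0}:sL\in\partial V^{1,1}\}\,/\,\partial V^{1,0}.$$

Form the finite total complex of the $V^{i,j}$, with degree $j-i$ and differential $\partial+(-1)^is$. Take $\partial$-homology first. By Lemma 6(i), only terms with $i=0$ survive in degrees at most one. So the total cohomology vanishes in negative degrees and equals $\mathcal H$ in degree zero. Take $s$-cohomology first instead. By Lemma 8 nothing survives in positive degrees.

The total cohomology is therefore $\mathcal H$ alone. By $(*)$, passing to $G$-invariants commutes with taking cohomology. The Euler characteristic gives

$$\dim\mathcal H^G=\sum_{i,j}(-1)^{i+j}\dim(V^{i,j})^G .$$

Summing over $k\ge2$ yields Eq.1.5. ∎

**Proof of Corollary 1:** Call an expression *algebraic* if it is a polynomial in the undifferentiated tensors $W$, $d\psi$, $d\chi$ and $\chi$. Such expressions are killed by $K_a$. The $G$-invariant scalar ones of weight four extend to curved space by direct substitution. So it suffices to show that, in the proof of (a), $L^+$ is algebraic up to a divergence.

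Put $\Sigma^\mu_{ab}=\chi^\mu_{(a,b)}$ and $\theta^\mu=\eta^{ab}\Sigma^\mu_{ab}$. After integration by parts, the terms that are not algebraic have the forms $\Sigma\Sigma$ and $\Sigma\chi\chi$. Modulo divergences and algebraic terms,

$$\Sigma^\mu_{ab}\Sigma^{\nu ab}\equiv\theta^\mu\theta^\nu,\qquad2\Sigma^\mu_{ab}\chi^{\nu a}\chi^{\rho b}\equiv\theta^\mu\,\chi^\nu\!\cdot\chi^\rho-\theta^\nu\,\chi^\mu\!\cdot\chi^\rho-\theta^\rho\,\chi^\mu\!\cdot\chi^\nu .$$

Hence $L^+\equiv a_{\mu\nu}\theta^\mu\theta^\nu+t_{\mu\nu\rho}\theta^\mu\,\chi^\nu\!\cdot\chi^\rho$, where $a$ is symmetric and $t$ is symmetric in its last two indices. Eq.2.8 gives $K_a\theta^\mu=-4\chi^\mu_a$. Since $s\partial=\partial s$, the expression

$$2a_{\mu\nu}\chi^\mu_a\theta^\nu+t_{\mu\nu\rho}\chi^\mu_a\,\chi^\nu\!\cdot\chi^\rho$$

must be a divergence. Its cubic part contains no derivatives, so $t=0$. The variational derivative of its quadratic part with respect to $\chi^\mu_c$ is $2a_{\mu\nu}(\delta^c_a\theta^\nu-\partial^c\chi^\nu_a)$, so $a=0$. This proves the first assertion.

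In cases (i) and (ii), the algebraic scalars without $\varepsilon$ are exactly those listed. The exterior Lagrangians are combinations of $\operatorname{tr}\Omega^2$, $B_{\alpha\beta}F^\alpha\wedge F^\beta$ and $d\chi\wedge d\chi$, whose field equations vanish. ∎

**Proof of Corollary 2:** Label the irreducible $O(\eta)$-modules by partitions. Removing traces and using the Bianchi identities gives the following content.

| | no derivative | one derivative | two derivatives |
|---|---|---|---|
| $W$ | $[2,2]$ | $[3,2]+[2,1]$ | $[4,2]+[3,1]+[2,2]+[2]$ |
| $F$ | $[1,1]$ | $[2,1]+[1]$ | $[3,1]+[2]+[1,1]$ |

For the quadratic terms, weight six contributes scalars. Weight five contributes vectors, each counted twice. Weight four contributes two-index tensors, with the skew ones counted three times. For each independent $G$-invariant coefficient, the entries in Eq.1.5 are as follows.

| type | weight 6 | weight 5 | weight 4 | alternating sum |
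|---|---|---|---|---|
| $WW$ | 3 | 4 | 2 | 1 |
| $WF$ | 1 | 4 | 3 | 0 |
| $FF$, symmetric coefficient | 3 | 4 | 2 | 1 |
| $FF$, skew coefficient | 1 | 4 | 3 | 0 |

The cubic terms occur only in weight six. There are two of type $WWW$ and none of type $WWF$. There is one of type $WFF$ for each invariant symmetric bilinear form, and one of type $FFF$ for each invariant three-form. Adding these contributions gives the result. ∎

## Section 3: Concluding Remarks

The Theorem can also be read as a statement about integrals. Let $n$ be even, and let $L$ be a gauge invariant polynomial scalar density in the curvature, $F$, $\chi$ and their covariant derivatives, with conformally invariant integral. Its field equations are admissible. Hence $L=L_I+L_X+L_0$, where $L_0$ has identically vanishing variational derivatives. For a Riemannian metric alone, and without $\varepsilon$, Gilkey [22] showed that such an $L_0$ is a multiple of the Euler density plus a divergence. This recovers the theorem of Alexakis.

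Eq.1.5 can be compared with the known pure metric counts. It gives one theory for $n=4$ and three for $n=6$. For $n=8$, counting by hand as in Corollary 2 gives $7-16+21-20+9=1$ from the quadratic terms and $11-14+5=2$ from the cubic terms. The seven quartic Weyl invariants bring the total to ten. This agrees with [7] and [8], according to which there are twelve pointwise invariants, ten of them independent modulo divergences.

For one vector potential with conserved charge, there are two theories in four dimensions, two in five, and five in six. The five-dimensional ones come from $\psi\wedge F\wedge F$ and $\psi\wedge\operatorname{tr}\Omega^2$. By Lemma 1, the part of the vector equation that is linear in $\psi$ in flat space has exactly $n-2$ derivatives. So, among the dimensions considered here, Maxwell's equation can arise only in dimension four.

Flat space compatibility cannot be dropped. In odd dimensions, for example, $g^{1/2}|F^{ab}F_{ab}|^{n/4}$ is conformally invariant and conserves charge, but its theory is not of Chern-Simons type.

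Two matters are left open. For large even $n$ I have not given closed formulas for the invariant Lagrangians, although Lemma 11 constructs them in finitely many steps from the solutions of the linear system $sL=0$. I have also not included the scalar fields of [2] and [3]. They have weight zero, so arbitrary functions of them can occur, and the induction on degree would need a further argument.
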